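\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\mcP}{\mathcal{P}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\dist}{\operatorname{dist}}

\title{High Distance Bridge Surfaces from the Universal Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blair, Tomova and Yoshizawa showed that $n$ iterations of a double Dehn twist construction produce a bridge surface of distance at least $n$. We give a short proof of their theorem, with the bound $n+1$, by comparing the geodesics that different curves cross in the hyperbolic plane. We then recover links and tangles of arbitrarily high distance with prescribed genus, bridge number, boundary and number of components.
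\end{abstract}

\maketitle

\section{Introduction}

The distance of a bridge surface restricts the other surfaces that a knot complement can contain. Bachman and Schleimer \cite{BS} bound it in terms of any essential surface, and Tomova \cite{To} bounds it in terms of a second bridge surface. Examples of high distance have been found in several ways. Ichihara and Saito \cite{IS}, following Kobayashi \cite{Ko} and Hempel \cite{He}, iterate a pseudo-Anosov map and take limits of measured laminations; they can also prescribe the ambient manifold. Exact distances are obtained with train tracks in \cite{JM} and with subsurface projections in \cite{IJK}. Blair, Tomova and Yoshizawa \cite{BTY} build an explicit sequence of examples by Dehn twisting, and their main theorem states that the $n$th one has distance at least $n$.

We give a short proof of that theorem, for the same sequence of twists and with $n+1$ in place of $n$. The curves of a pants decomposition lift to walls in the hyperbolic plane, and we say that one curve follows another if their lifts cross the same walls for a full period. The proof then consists of repeated use of one observation: a line that crosses two lines also crosses any line that separates them. No laminations, train tracks or results on the geometry of the curve complex are needed.

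The examples are due to Evans \cite{Ev} for unmarked surfaces and to \cite{BTY} in general. So is the plan of descending one stage of the construction for each edge of a path in the curve complex. (For unmarked surfaces, Yoshizawa \cite{Yo} later improved the hypotheses and the bound of Evans.) Our measure of following is essentially the twisting number of Lustig and Moriah \cite{LM}. What we add is a way of running the induction on a condition that can be read off from endpoints at infinity, so that no curve ever has to be moved. This removes from the argument of \cite{BTY} the simultaneous efficient positions, the counting of seams, and the lemma ensuring that each curve of the path meets the twisting curves. It also reduces the passage from the standard to the warped pants decomposition to a few lines.

The proof consists of Lemmas \ref{lem:seam}, \ref{lem:disjoint} and \ref{lem:twist} and the induction in Theorem \ref{thm:main}. The final section deduces the statements about links and tangles.

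\section{Pants Decompositions and Walls}

Throughout, $\Sigma$ is a closed, connected, oriented surface of genus $g$ with $2b$ marked points, where $b\geq 3$ if $g=0$ and $b\geq 1$ if $g=1$. A \emph{curve} is a simple closed curve that avoids the marked points and bounds no disk with fewer than two of them. We give the complement of the marked points a complete hyperbolic metric of finite area and represent each curve by its geodesic. Thus two curves are equal, are disjoint, or cross without forming bigons. We write $\dist$ for distance in the curve complex, whose edges join disjoint curves. For sets of curves, $\dist$ is the least distance between their members.

\begin{defin}
A \emph{pants decomposition} $\mcP$ is a set of disjoint curves cutting $\Sigma$ into unmarked pairs of pants and $2$-marked disks. It determines a handlebody $V_\mcP$ bounded by $\Sigma$ and a set of arcs $A_\mcP\subset V_\mcP$. Namely, the curves of $\mcP$ bound disjoint disks that cut $V_\mcP$ into balls, and the ball adjacent to each $2$-marked disk contains one unknotted arc joining the two marked points. We let $K_\mcP$ be the set of curves that bound disks in $V_\mcP-A_\mcP$.
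\end{defin}

\begin{defin}
A \emph{seam} is an arc in a pair of pants joining two different boundary circles. A curve is \emph{seamed} with respect to $\mcP$ if, for each pair of pants and each two of its boundary circles, it contains a seam joining them. (This is called $1$-seamed in \cite{BTY}.)
\end{defin}

Since $\Sigma$ is not the $4$-marked sphere, every curve of $\mcP$ borders a pair of pants. A seamed curve therefore meets every curve of $\mcP$ at least twice.

A \emph{line} is a lift of a curve to the universal cover $\HH$. Two lines cross exactly when their endpoints are linked on the circle at infinity. A lift of a product of Dehn twists extends to a homeomorphism of this circle, so it acts on lines through their endpoints and preserves crossing and separation. See \cite{FM} for these standard facts. We say that a line lies \emph{between} two lines if it equals one of them, or is disjoint from both and separates them. Clearly:
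\begin{equation}\tag{$*$}\label{star}
\text{\emph{A line that crosses two lines crosses every line between them.}}
\end{equation}

\begin{defin}
The \emph{walls} of $\mcP$ are the lifts of its curves. For a curve $y\notin\mcP$, let $|y|$ be the number of points in which $y$ meets $\mcP$. A lift $\tilde y$ crosses a sequence of walls $\dots,\rho_0,\rho_1,\dots$, which we call the \emph{walls along $\tilde y$}. We write $t$ for the deck transformation that translates $\tilde y$ by one period, so that $t\rho_i=\rho_{i+|y|}$.
\end{defin}

If $i\leq j\leq k$, then $\rho_j$ lies between $\rho_i$ and $\rho_k$. Part (2) of the next lemma is the classical outermost arc argument (compare \cite[Lemma 2.15]{BTY}), lifted to $\HH$.

\begin{lemma}\label{lem:seam}
Let $y$ be seamed with respect to $\mcP$, let $\tilde y$ be a lift of $y$, and let $x$ be a curve.
\begin{enumerate}
\item If a lift of $x$ crosses $\rho$ and $t\rho$ for some wall $\rho$ along $\tilde y$, then $x$ is seamed.
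\item If $x\in K_\mcP$, then $x$ crosses $y$, and some lift of $x$ lies between two consecutive walls along $\tilde y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{star}, the lift of $x$ crosses all the walls along $\tilde y$ from $\rho$ to $t\rho$. Its segment between two consecutive ones projects to an arc joining the same boundary circles as the corresponding arc of $y$. Every arc of $y$ cut off by $\mcP$ occurs in this way.

(2) If $x\in\mcP$, take a lift of $x$ that is itself a wall along $\tilde y$. Otherwise, a disk in $V_\mcP-A_\mcP$ bounded by $x$ meets the disks bounded by $\mcP$. Remove circles of intersection by surgery. An outermost arc of intersection then cuts off a subdisk that lies in one of the balls and meets $\Sigma$ in an arc $\omega\subset x$. This arc has both ends on the same boundary circle of a piece $Q$ of $\Sigma-\mcP$, and it is not boundary parallel because there are no bigons. If $Q$ were a $2$-marked disk, the subdisk would separate the ends of an arc of $A_\mcP$. So $Q$ is a pair of pants, and $\omega$ separates its other two boundary circles. Hence $\omega$ crosses a seam of $y$ joining those two circles.

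Lift this crossing to $\tilde y$. The seam lifts to the segment between two consecutive walls $\rho_0$ and $\rho_1$, which are sides of a convex region covering $Q$. The lift of $x$ enters and leaves this region through two other sides, so it misses $\rho_0$ and $\rho_1$. It crosses the segment joining them, so it separates them.
\end{proof}

\section{Following and the Dehn Twist Operator}

In this section all walls and seams refer to a fixed pants decomposition $\mcP$.

\begin{defin}
A curve $x$ \emph{follows $y$ once} (respectively \emph{twice}) if some lift of $x$ crosses $|y|$ (respectively $2|y|$) consecutive walls along a lift of $y$.
\end{defin}

Every curve $y\notin\mcP$ follows itself. By Lemma \ref{lem:seam}(1), a curve that follows a seamed curve twice is seamed. The next lemma is our form of the familiar fact that disjoint arcs in an annulus differ by at most one turn \cite{MM,Yo}.

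\begin{lemma}\label{lem:disjoint}
Let $x$ and $x'$ be disjoint curves. If $x'$ follows $y$ twice and $x$ crosses $y$, then $x$ follows $y$ once.
\end{lemma}

\begin{proof}
Put $m=|y|$. Let $\ell'$ be a lift of $x'$ that crosses the walls $\rho_1,\dots,\rho_{2m}$ along $\tilde y$, and let $\ell$ be a lift of $x$ that crosses $\tilde y$. The disjoint lines $t^k\ell$ cut $\HH$ into strips, and $t$ carries each strip to the next. The line $\ell'$ lies in one strip and $t^{-1}\ell'$ lies in the previous one, so some $t^k\ell$ lies between them. Both $\ell'$ and $t^{-1}\ell'$ cross $\rho_1,\dots,\rho_m$. By \eqref{star}, so does $t^k\ell$.
\end{proof}

For a set $Y$ of disjoint curves, let $\tau_Y$ be the product of the left Dehn twists about its members. (Right twists are handled by reversing the orientation.) Part (1) below plays the role of the twisting step in \cite[Lemma 4.3]{Ev} and \cite[Lemma 3.4]{BTY}.

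\begin{lemma}\label{lem:twist}
Let $Y$ be a set of disjoint curves, each of them seamed. Let $f=\tau_Y^2$ and $y\in Y$.
\begin{enumerate}
\item Suppose $p\in\mcP$ and $x$ follows $f(p)$ once. Then a lift of $x$ crosses $\rho$ and $t^2\rho$, where $\rho$ is a lift of $p$ among the walls along a lift $\tilde y$ of $y$. In particular, $x$ follows $y$ twice.
\item Every curve in $K_{f(\mcP)}$ follows $y$ twice.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find the walls crossed by a lift of $f(p)$, for $p\in\mcP$. This curve is homotopic to the closed path that runs along $p$ and, at each point of $p\cap Y$, turns left, goes twice around the curve of $Y$, and turns right to continue along $p$. A lift of this path is a \emph{staircase}, made alternately of \emph{risers} on lifts of $p$ and \emph{steps} on lifts of $Y$. A step on $\tilde y$ runs from a lift $\rho$ of $p$ to $t^2\rho$.

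Because the turns alternate, the two steps at the ends of a riser lie on opposite sides of its wall. So the staircase passes through every wall it meets, and each of these walls separates the preceding one from the next. It follows that no wall is met twice, and that the walls met are exactly those separating the two ends of the staircase. The lift of $f(p)$ with the same ends therefore crosses the same walls in the same order.

(1) A lift of $x$ crosses $|f(p)|$ consecutive walls of a staircase. These walls span a full period of the staircase except for one gap between consecutive walls, and this gap lies in a single step. A period contains $|p\cap y|\geq 2$ steps on lifts of $y$. So at least one such step is spanned entirely, and the lift of $x$ crosses the walls at both of its ends.

(2) Put $m=|y|$, and write the given curve as $f(x)$ with $x\in K_\mcP$. Choose a side of a lift $\tilde y$, and number the walls along $\tilde y$ in the direction of a left turn from that side. By Lemma \ref{lem:seam}(2), we may assume that a lift $\ell$ of $x$ lies between $\rho_0$ and $\rho_1$. Let $F$ be the lift of $f$ that is the identity just outside the twisting strip around $\tilde y$, on the chosen side. Then $F(\rho_i)$ has the same ends as the staircase with a step from $\rho_i$ to $\rho_{i+2m}$. Hence the lines $F(\rho_0)$ and $F(\rho_1)$ both cross $\rho_1,\dots,\rho_{2m}$. The line $F(\ell)$ lies between them, so by \eqref{star} it crosses these walls too.
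\end{proof}

\section{Main Theorem}

Only two properties of the starting configuration enter the proof.

\begin{defin}
A \emph{seed triple} $(\mcP,\mcP',\gamma)$ consists of pants decompositions $\mcP$ and $\mcP'$ with $\dist(\mcP,\mcP')\leq 1$, and a curve $\gamma$ that is seamed with respect to both.
\end{defin}

The next lemma supplies seed triples and controls the number of link components. It is modeled on the construction in \cite[Section 4]{BTY}.

\begin{lemma}\label{lem:seed}
Suppose $b=b_1+\dots+b_c$ with each $b_i\geq 1$ (the sum is empty if $b=0$). There is a seed triple for which the link $A_\mcP\cup A_{\mcP'}$ has $c$ components, the $i$th containing $b_i$ arcs of $A_\mcP$.
\end{lemma}

\begin{proof}
If $b>0$, take a disk $D\subset\Sigma$ with coordinates in which the marked points are $(j,\pm1)$ for $1\leq j\leq b$. Let $p_j$ be a thin rectangle around the segment from $(j,-1)$ to $(j,1)$. Let $q_2,\dots,q_b$ be nested rectangles, with $q_j$ surrounding $p_1,\dots,p_j$. We take the outermost of all these rectangles to be $\partial D$. The horizontal axis meets each pair of pants of $D$ in three seams, one of each type.

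If $g=0$, form $\mcP$ by discarding $q_b$, which is trivial, and $q_{b-1}$, which is parallel to $p_b$. Close up the axis outside $D$ to get $\gamma$. If $g>0$, extend the rectangles to a pants decomposition $\mcP$ and draw three disjoint seams, one of each type, in every new pair of pants. Each curve receives two endpoints from each side, so the arcs can be joined up. If the result is disconnected, then some curve of $\mcP$ outside $D$ meets two of its components, and switching the matching along that curve merges them. Repeating this gives a single curve $\gamma$. In both cases $\gamma$ forms no bigon with $\mcP$ and is seamed.

Let $\sigma_j$ be the half twist exchanging $(j,1)$ and $(j+1,1)$, supported near the segment joining them. Let $\phi$ be the composition $\sigma_1\circ\dots\circ\sigma_{b-1}$ with the factors $\sigma_{b_1},\sigma_{b_1+b_2},\dots$ omitted, and put $\mcP'=\phi(\mcP)$. Since $\phi$ fixes $\gamma$, this curve is seamed with respect to $\mcP'$. If $g>0$, the two decompositions share their curves outside $D$. If $g=0$, then $\phi(p_1)$ is $p_1$ or $\sigma_1(p_1)$, and so is disjoint from $p_3$. Finally, the components of the link correspond to the cycles of $\phi$ on the points $(j,1)$, and these have lengths $b_1,\dots,b_c$.
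\end{proof}

\begin{rmk}
The standard decomposition, warped decomposition and seed curve of \cite[Definition 4.7]{BTY} form a seed triple. The seed curve is built to contain every seam of both decompositions, and in positive genus the two share all curves outside the marked disk. On the sphere the decompositions are specified there only by figures. We read them as in the proof above: the marked points lie in two rows along the seed curve, and warping shifts one row. A standard curve around one pair of points then misses a warped curve around another.
\end{rmk}

The following theorem therefore contains \cite[Theorem 4.9]{BTY}.

\begin{theorem}\label{thm:main}
Let $(\mcP,\mcP',\gamma)$ be a seed triple, and set
$$Y^0=\tau^2_{\gamma}(\mcP),\qquad Y^n=\tau^2_{Y^{n-1}}(\mcP)\quad (n\geq 1).$$
Then $\dist(K_{\mcP'},K_{Y^n})\geq n+1$ and $\dist(K_{\mcP},K_{Y^n})\geq n+1$ for all $n\geq1$.
\end{theorem}

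\begin{proof}
The second inequality is the case $\mcP'=\mcP$ of the first. Following is always measured with the walls of $\mcP$. By induction on $k$, every curve of $Y^k$ is seamed with respect to $\mcP$. Indeed, it follows itself, so by Lemma \ref{lem:twist}(1) it follows a seamed curve twice, namely $\gamma$ or a curve of $Y^{k-1}$. Thus Lemma \ref{lem:twist} applies at every stage.

Let $W_k$ be the set of curves that follow every curve of $Y^k$ twice. By Lemma \ref{lem:twist}(2),
$$K_{Y^n}\subset W_{n-1}.$$

\noindent Claim 1: If $k\geq 1$, $x'\in W_k$ and $\dist(x,x')\leq1$, then $x\in W_{k-1}$.

\noindent Proof: By Lemma \ref{lem:twist}(1), it suffices to show that $x$ follows some curve of $Y^k$ once. This is clear if $x=x'$ or $x\in Y^k$. Otherwise $x$ crosses a curve of the pants decomposition $Y^k$, and Lemma \ref{lem:disjoint} applies. $\square$

\medskip

\noindent Claim 2: Every $x\in W_0$ is seamed with respect to $\mcP'$.

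\noindent Proof: Choose $p\in\mcP$ and $p'\in\mcP'$ that are disjoint or equal. Since $x$ follows $\tau_\gamma^2(p)$, Lemma \ref{lem:twist}(1) gives a lift $\ell$ of $x$ that crosses $\rho$ and $t^2\rho$, where $\rho$ is a lift of $p$ along a lift $\tilde\gamma$. As $\gamma$ crosses $p'$, some lift $\rho'$ of $p'$ crosses the segment of $\tilde\gamma$ from $\rho$ to $t\rho$. Lifts of $p$ and $p'$ do not cross each other, so $\rho'$ and $t\rho'$ both lie between $\rho$ and $t^2\rho$. By \eqref{star}, $\ell$ crosses both. Now apply Lemma \ref{lem:seam}(1) to $\mcP'$. $\square$

\medskip

Applying Claim 1 a total of $n-1$ times shows that every curve within distance $n-1$ of $K_{Y^n}$ lies in $W_0$. By Claim 2 and Lemma \ref{lem:seam}(2), such a curve crosses every curve of $K_{\mcP'}$, so it has distance at least $2$ from $K_{\mcP'}$. Hence $\dist(K_{\mcP'},K_{Y^n})\geq n+1$.
\end{proof}

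\section{High Distance Links and Tangles}

\begin{defin}
Let $T$ be a link or tangle in a compact orientable $3$-manifold $M$. A closed surface $\Sigma$ is a \emph{bridge surface} if it cuts $M$ into two compression bodies, each of which meets $T$ in arcs that are vertical or parallel into $\Sigma$. Its \emph{distance} is the distance between the sets of curves that bound disks disjoint from $T$ on its two sides.
\end{defin}

We keep the standing assumptions on $g$ and $b$.

\begin{cor}\label{cor:link}
Suppose $1\leq c\leq b$ or $c=b=0$. For every $n$ there is a $c$-component link $L$ in a closed orientable $3$-manifold, with a genus $g$ bridge surface that meets $L$ in $2b$ points and has distance at least $n$. The numbers $b_1,\dots,b_c$ of bridges on the components may be any positive integers with sum $b$.
\end{cor}

\begin{proof}
Take the seed triple of Lemma \ref{lem:seed}, and glue $(V_{\mcP'},A_{\mcP'})$ to $(V_{Y^n},A_{Y^n})$ along $\Sigma$. Theorem \ref{thm:main} bounds the distance. Dehn twists fix the marked points, so $A_{Y^n}$ pairs them just as $A_\mcP$ does. The components are therefore as in Lemma \ref{lem:seed}.
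\end{proof}

\begin{cor}\label{cor:tangle}
For $i=1,2$, let $S_i$ be a closed orientable surface, possibly disconnected, whose components have genera summing to at most $g$. Suppose each component carries an even number of marked points, and $S_i$ carries $2s_i\leq 2b$ in all. Suppose
$$s_1+s_2\leq c\leq b+\min(s_1,s_2),$$
with $c\geq 1$ if $b\geq1$. For every $n$ there is a compact orientable $3$-manifold $M$ with $\partial M=S_1\cup S_2$, containing a $c$-component tangle $T$ that ends exactly at the marked points, with a genus $g$ bridge surface that separates $S_1$ from $S_2$, meets $T$ in $2b$ points and has distance at least $n$.
\end{cor}

\begin{proof}
If $s_1=s_2=0$, start with a $c$-component link from Corollary \ref{cor:link}. Otherwise put $k=c-s_1-s_2$, and start with a link having $k$ components of one bridge each and a further component $L_0$ with $b-k\geq\max(s_1,s_2)$ bridges.

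Write the handlebody on side $i$, with its arcs, as a boundary connected sum of handlebodies with boundary parallel arcs. Use one summand for each component $S$ of $S_i$, and one more for the remaining genus and arcs. The summand for $S$ is to have the genus of $S$ and half as many arcs as $S$ has marked points, all taken from $L_0$. Delete all of this summand except a collar of its boundary in which the arcs are vertical. What remains of side $i$ is a compression body with inner boundary $S_i$, and its arcs are vertical or parallel into $\Sigma$.

We have removed $s_1+s_2$ disjoint subarcs from $L_0$ and left the other components intact, so the resulting tangle has $c$ components. Every compressing disk for $\Sigma$ in $M-T$ was already one in the link complement, so the distance has not decreased.
\end{proof}

\begin{rmk}
No other values of $c$ can occur. The tangle has exactly $s_1+s_2$ arc components, and each closed component uses at least one of the $b-s_i$ non-vertical arcs on side $i$. The upper limit for $c$ in \cite[Remark 5.5]{BTY} should be replaced by the one above.
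\end{rmk}

\end{document}
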